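\documentclass[reqno]{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Bilateral inversion by interpolation]
{Schlosser's bilateral matrix inverse by Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Schlosser's bilateral matrix
inverse. We show that its orthogonality relation is the limit, as
$N\to\infty$, of Lagrange's interpolation formula for one explicit
polynomial of degree $2N$. The proof uses no $q$-series summation,
no theta function identity, and no complex function theory.
\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

The very-well-poised ${}_6\psi_6$ summation of Bailey~\cite{bailey}
states that
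\begin{multline}\label{66}
\sum_{k=-\infty}^{\infty}\frac{(1-aq^{2k})}{(1-a)}
\frac{(b,c,d,e;q)_k}{(aq/b,aq/c,aq/d,aq/e;q)_k}
\left(\frac{a^2q}{bcde}\right)^k\\
=\frac{(q,aq,q/a,aq/bc,aq/bd,aq/be,aq/cd,aq/ce,aq/de;q)_\infty}
{(aq/b,aq/c,aq/d,aq/e,q/b,q/c,q/d,q/e,a^2q/bcde;q)_\infty}
\end{multline}
for $|a^2q/bcde|<1$. In 2002, Schlosser~\cite[Theorem~3.1]{schl} deduced
from it an explicit pair of mutually inverse infinite matrices, recalled
in Theorem~\ref{bmi} below. Unlike the classical pairs of Gould and
Hsu~\cite{gouldhsu}, Bressoud~\cite{bress}, and
Krattenthaler~\cite{kratt}, these matrices are not triangular. Even the
diagonal entries of their product are therefore infinite series which
have to be evaluated.

The proofs known to us follow one of two routes. The first, taken in
\cite{schl} and again in \cite[Sec.~3]{schlnew}, is to specialize
\eqref{66}. All the difficulty then lies in the proof of \eqref{66},
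for which see, e.g., Askey and Ismail~\cite{askism} or Jouhet and
Schlosser~\cite{jouschl}. The second route is telescoping.
Schlosser~\cite[Remark~3.3]{schl} pointed out that an indefinite sum of
Gasper and Rahman~\cite{gasrah} expresses the balanced case of \eqref{66}
as a difference of two infinite products. Weierstrass' addition formula
for theta functions turns this difference into a single product, which
is then specialized. (The telescoped expression alone has the form $0/0$
on the diagonal.) Ma~\cite{ma} placed the result in a bilateral
$(f,g)$-inversion, which also comes from a telescoping sum.

In this paper we obtain the matrix inverse from a single application of
Lagrange's interpolation formula, followed by a termwise limit. We
interpolate an explicit product of linear factors and evaluate it at one
point. Off the diagonal, that point is a zero of the polynomial. On the
diagonal it is not, and the value there, which is already in factored
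form, yields the normalizing constant. Thus neither a summation theorem
nor the addition formula is needed, and there is no more general identity
to be proved first.

The tools have a history in this subject. Rosengren and
Schlosser~\cite[Sec.~2]{rosschl}, following an observation of Rosengren,
proved the triangular inversions of Krattenthaler and Warnaar by partial
fractions. Chu~\cite{chu} applied partial fractions to well-poised
bilateral series with integral parameter differences, a class which
includes the series below. Chan~\cite{chan} obtained bilateral Lambert
series identities as limits of finite partial fraction expansions.
Passing from a symmetrically truncated sum to a bilateral one is an idea
of Cauchy (cf.\ \cite{jouschl}). Our contribution is the choice of nodes,
polynomial, and point of evaluation which gives the bilateral inverse
directly.

Section~\ref{secpre} fixes notation and states the two elementary facts
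that we use. The proof is in Section~\ref{secbmi}. In
Section~\ref{secappl} we note that the addition formula, an input of the
telescoping proof, is an immediate consequence of ours.

\section{Preliminaries}\label{secpre}

\subsection{Notation}

Throughout, $0<|q|<1$. For $k\in\mathbb Z$ we write
\begin{equation*}
(x;q)_\infty=\prod_{j\ge0}(1-xq^j),\qquad
(x;q)_k=\frac{(x;q)_\infty}{(xq^k;q)_\infty},
\end{equation*}
and a list of arguments stands for the corresponding product. Reversing
the order of the factors gives
\begin{equation}\label{rev}
\frac{(x;q)_{-m}}{(y;q)_{-m}}
=\frac{(q/y;q)_m}{(q/x;q)_m}\left(\frac yx\right)^m
\qquad(m\in\mathbb Z).
\end{equation}
We call non-zero complex numbers $a,b,c$ \emph{generic} if none of
\begin{equation*}
a,\quad b,\quad c,\quad a/b,\quad a/c,\quad b/c,\quad bc/a
\end{equation*}
is an integral power of $q$. This condition is preserved by
$b\leftrightarrow c$ and by $a\mapsto bc/a$.

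\subsection{Inverse matrices}

Two matrices $(f_{nk})_{n,k\in\mathbb Z}$ and
$(g_{kl})_{k,l\in\mathbb Z}$ are called \emph{mutually inverse} if
\begin{align}
\sum_{k\in\mathbb Z}f_{nk}g_{kl}&=\delta_{nl}
\qquad(n,l\in\mathbb Z),\label{orth}\\
\sum_{l\in\mathbb Z}g_{kl}f_{lj}&=\delta_{kj}
\qquad(k,j\in\mathbb Z),\label{dual}
\end{align}
with absolutely convergent series. For non-triangular matrices one of
these relations need not imply the other, so we shall prove both.

\subsection{Interpolation and limits}

Let $z_{-N},\dots,z_N$ and $y$ be distinct numbers, and let $P$ be a
polynomial of degree at most $2N$. \emph{Lagrange's formula} is
\begin{equation}\label{lagr}
\sum_{k=-N}^N\frac{P(z_k)}{(z_k-y)\prod_{j\ne k}(z_k-z_j)}
=-\frac{P(y)}{\prod_j(y-z_j)}.
\end{equation}
Here and below, products over $j$ with no stated range run over
$-N\le j\le N$. To verify \eqref{lagr}, multiply it by $\prod_j(y-z_j)$.
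Both sides become polynomials in $y$ of degree at most $2N$ which agree
at the $2N+1$ nodes.

We also use \emph{dominated convergence} for series (Tannery's theorem):
if $s_k(N)\to s_k$ as $N\to\infty$ for each $k$, and $|s_k(N)|\le M_k$
with $\sum_kM_k<\infty$, then $\sum_ks_k(N)\to\sum_ks_k$.

\section{The bilateral matrix inverse}\label{secbmi}

\begin{Theorem}[{Schlosser~\cite[Theorem~3.1]{schl}}]\label{bmi}
Let $a,b,c$ be generic, and put
\begin{equation*}
C=\frac{(aq/b,bq/a,aq/c,cq/a,bq,q/b,cq,q/c;q)_\infty}
{(q,q,aq,q/a,aq/bc,bcq/a,cq/b,bq/c;q)_\infty}.
\end{equation*}
Then the matrices with entries
\begin{align}
f_{nk}&=C\,\frac{(1-bcq^{2n}/a)}{(1-bc/a)}
\frac{(b;q)_{n+k}\,(a/c;q)_{k-n}}{(cq;q)_{n+k}\,(aq/b;q)_{k-n}},
\label{bmf}\\
g_{kl}&=\frac{(1-aq^{2k})}{(1-a)}
\frac{(c;q)_{k+l}\,(a/b;q)_{k-l}}{(bq;q)_{k+l}\,(aq/c;q)_{k-l}}\,q^{k-l}
\label{bmg}
\end{align}
are mutually inverse.
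\end{Theorem}

\begin{Remark}
In \cite{schl} the parameters are indeterminates, so genericity is no
restriction. In fact the theorem extends by continuity to all non-zero
values at which the entries are regular; see Remark~\ref{special}. This
includes the case $c=a$, which is Bressoud's inverse~\cite{bress}.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{bmi}]
\emph{The summand.}
Fix $n$ and $l$. By the definition of $(x;q)_k$,
\begin{equation}\label{fg}
f_{nk}g_{kl}=Kq^{-l}(1-bcq^{2n}/a)\,t_k,
\end{equation}
where
\begin{align*}
K&=C\,\frac{(1-b)(1-c)(1-a/b)(1-a/c)}{(1-a)(1-bc/a)},\\
t_k&=(1-aq^{2k})\,q^k\,
\frac{(bq^{1+k+l},aq^{1+k-n}/b,cq^{1+k+n},aq^{1+k-l}/c;q)_\infty}
{(bq^{k+n},aq^{k-l}/b,cq^{k+l},aq^{k-n}/c;q)_\infty}.
\end{align*}
For $n\ne l$, relation \eqref{orth} says that $\sum_kt_k=0$. Since $t_k$
is invariant under $(b,n)\leftrightarrow(c,l)$, we may assume that
$n\ge l$. Put
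\begin{equation*}
z_j=q^{-j}+aq^j,\qquad \beta_j=bq^j+aq^{-j}/b,\qquad
\gamma_j=cq^j+aq^{-j}/c.
\end{equation*}
Differences of these numbers factor by the rule
\begin{equation}\label{fac}
(1/x+ax)-(w+a/w)=(1-xw)(1-ax/w)/x.
\end{equation}
In particular, the $z_j$ are distinct, and no two of the three sequences
have a term in common. Cancelling common factors in $t_k$, and then using
\eqref{fac} with $x=q^k$ and $w=bq^j,cq^j$, we find
\begin{equation}\label{tR}
t_k=(1-aq^{2k})\,q^k\,
\frac{(bq^{1+k+l},aq^{1+k-n}/b;q)_{n-l-1}}
{(cq^{k+l},aq^{k-n}/c;q)_{n-l+1}}
=(q^{-k}-aq^k)R(z_k),
\end{equation}
where
\begin{equation*}
R(z)=\frac{\prod_{j=l+1}^n(z-\beta_j)}
{(z-\beta_n)\prod_{j=l}^n(z-\gamma_j)}.
\end{equation*}
As $R(z)=O(z^{-2})$ at infinity, we have $t_k=O(|q|^{|k|})$, so
$\sum_kt_k$ converges absolutely.

\smallskip
\emph{Interpolation.}
For $N\ge\max(|n|,|l|)$, the function
\begin{equation*}
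P(z)=(z-\beta_n)R(z)\prod_j(z-\gamma_j)
\end{equation*}
is a polynomial of degree $2N$. If $n>l$, it vanishes at $\beta_n$.
If $n=l$, it equals $\prod_{j\ne n}(z-\gamma_j)$. Hence \eqref{lagr} with
$y=\beta_n$, multiplied by $\gamma_n-\beta_n$, reads
\begin{equation}\label{key}
(\gamma_n-\beta_n)\sum_{k=-N}^NR(z_k)\,
\frac{\prod_j(z_k-\gamma_j)}{\prod_{j\ne k}(z_k-z_j)}
=\delta_{nl}\prod_j\frac{\beta_n-\gamma_j}{\beta_n-z_j}.
\end{equation}
We show that \eqref{orth} is the limit of this identity.

\smallskip
\emph{The limit.}
For $z=1/x+ax$, rule \eqref{fac} gives
\begin{equation*}
z-\gamma_j=\frac{(1-cxq^j)(1-axq^{-j}/c)}x,\qquad
z-z_j=\frac{(1-xq^{-j})(1-axq^j)}x.
\end{equation*}
Take $x=q^k$ on the left of \eqref{key}, so that $z=z_k$, and $x=bq^n/a$
on the right, so that $z=\beta_n$. Since $j$ and $-j$ run over the same
range, we get
\begin{equation*}
\frac{\prod_j(z_k-\gamma_j)}{\prod_{j\ne k}(z_k-z_j)}
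=(q^{-k}-aq^k)\prod_{i=k-N}^{k+N}A_i,\qquad
\prod_j\frac{\beta_n-\gamma_j}{\beta_n-z_j}=\prod_{i=n-N}^{n+N}B_i,
\end{equation*}
where
\begin{equation*}
A_i=\frac{(1-cq^i)(1-aq^i/c)}{(1-q^i)(1-aq^i)},\qquad
B_i=\frac{(1-bcq^i/a)(1-bq^i/c)}{(1-bq^i/a)(1-bq^i)},
\end{equation*}
except that the factor $1-q^0$ is left out of $A_0$. (This omission and
the factor $q^{-k}-aq^k$ account for the missing index $j=k$.)
By \eqref{tR}, identity \eqref{key} is therefore
\begin{equation}\label{finite}
(\gamma_n-\beta_n)\sum_{k=-N}^Nt_k\prod_{i=k-N}^{k+N}A_i
=\delta_{nl}\prod_{i=n-N}^{n+N}B_i.
\end{equation}
For $i>0$ we have
\begin{equation*}
A_{-i}=\frac{(1-q^i/c)(1-cq^i/a)}{(1-q^i)(1-q^i/a)},\qquad
B_{-i}=\frac{(1-aq^i/bc)(1-cq^i/b)}{(1-aq^i/b)(1-q^i/b)}.
\end{equation*}
So, for fixed $k$ and $N\to\infty$, the two products in \eqref{finite}
tend to
\begin{equation*}
A=\frac{(c,a/c,q/c,cq/a;q)_\infty}{(q,a,q,q/a;q)_\infty}
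\quad\text{and}\quad
B=\frac{(bc/a,b/c,aq/bc,cq/b;q)_\infty}{(b/a,b,aq/b,q/b;q)_\infty}.
\end{equation*}
The first product is bounded, for all $k$ and $N$, by
$\prod_{i\in\mathbb Z}(1+|A_i-1|)<\infty$. Dominated convergence gives
\begin{equation}\label{limit}
(\gamma_n-\beta_n)\,\frac AB\,\sum_{k\in\mathbb Z}t_k=\delta_{nl}.
\end{equation}
Comparison with $C$, and \eqref{fac} once more, show that
\begin{align*}
\frac AB&=C\,\frac{(1-b)(1-c)(1-b/a)(1-a/c)}{(1-a)(1-bc/a)(1-b/c)}
=-\frac{bK}{a(1-b/c)},\\
\gamma_n-\beta_n&=-\frac ab\,(1-b/c)\,q^{-n}(1-bcq^{2n}/a).
\end{align*}
The factor in front of the sum in \eqref{limit} is thus
$Kq^{-n}(1-bcq^{2n}/a)$. By \eqref{fg},
$\sum_kf_{nk}g_{kl}=q^{n-l}\delta_{nl}=\delta_{nl}$, which is
\eqref{orth}.

\smallskip
\emph{The dual relation.}
Let a tilde denote the substitution $a\mapsto bc/a$. It fixes $C$, and it
interchanges $u_k=(1-aq^{2k})/(1-a)$ with
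$\tilde u_k=(1-bcq^{2k}/a)/(1-bc/a)$. Applying \eqref{rev} to the
factorials with index $j-l$ in $f_{lj}$, and to those with index $k-l$
in $g_{kl}$, we obtain
\begin{equation*}
f_{lj}=\frac{\tilde u_l}{u_j}\left(\frac{cq}b\right)^{l-j}\tilde f_{jl},
\qquad
g_{kl}=\frac{u_k}{\tilde u_l}\left(\frac{cq}b\right)^{k-l}\tilde g_{lk}.
\end{equation*}
Hence
\begin{equation}\label{gf}
g_{kl}f_{lj}=\frac{u_k}{u_j}\left(\frac{cq}b\right)^{k-j}
\tilde f_{jl}\,\tilde g_{lk},
\end{equation}
and \eqref{dual}, with absolute convergence, follows from \eqref{orth}
for the parameters $bc/a,b,c$.
\end{proof}

\begin{Remark}\label{special}
The entries \eqref{bmf} and \eqref{bmg} are meromorphic functions of
$(a,b,c)$ on $(\mathbb C\setminus\{0\})^3$. Consider any point, generic
or not, at which they are all regular. By \eqref{tR} and the symmetry of
$t_k$, the quantity $q^{-|k|}t_k$ tends to $1$ as $k\to\infty$ and to
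$-1/a$ as $k\to-\infty$, uniformly near that point. Fix a large $m$ and
write $f_{nk}g_{kl}=f_{nm}g_{ml}\,t_k/t_m$ for large $|k|$. This shows
that the series in \eqref{orth} converges absolutely and uniformly near
the point. By \eqref{gf}, the same argument applies to \eqref{dual}.
Generic points are dense, so both relations hold at the given point.
\end{Remark}

\begin{Remark}
Written in terms of $q$-shifted factorials, the finite identity
\eqref{finite} is an instance of a terminating summation of Gasper, which
Chu~\cite{chu} recognized as a partial fraction expansion; see
\cite[Sec.~1]{rosschl}.
\end{Remark}

\section{An application}\label{secappl}

Write $\theta(x)=(x,q/x;q)_\infty$, a list of arguments again denoting a
product. From the definition, $\theta(1/x)=-\theta(x)/x$. The case
$n=l=0$ of the above proof already contains Weierstrass' addition formula
\cite[p.~451, Example~5]{ww}. We extract it by the classical device of
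adding three differences cyclically.

\begin{Corollary}[Weierstrass]
For all non-zero $x,y,u,v$,
\begin{equation*}
y\,\theta(xy,x/y,uv,u/v)+u\,\theta(yu,y/u,xv,x/v)
+x\,\theta(ux,u/x,yv,y/v)=0.
\end{equation*}
\end{Corollary}

\begin{proof}
By continuity we may take the variables in general position. For $n=l=0$
and $(a,b,c)=(v^2,xv,yv)$, equations \eqref{tR} and \eqref{limit} give
\begin{multline*}
\sum_{k\in\mathbb Z}(q^{-k}-v^2q^k)
\left(\frac1{z_k-vy-v/y}-\frac1{z_k-vx-v/x}\right)\\
=\frac BA=-\frac{(q;q)_\infty^2\,\theta(v^2)}{v}\cdot
\frac{y\,\theta(xy,x/y)}{\theta(xv,x/v,yv,y/v)}.
\end{multline*}
Add the three instances of this identity for the pairs $(x,y)$, $(y,u)$,
and $(u,x)$. The left-hand sides cancel term by term, and clearing
denominators on the right gives the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{askism}
R.~Askey and M.~E.~H.~Ismail,
\emph{The very well poised ${}_6\psi_6$},
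Proc. Amer. Math. Soc. \textbf{77} (1979), 218--222.

\bibitem{bailey}
W.~N.~Bailey,
\emph{Series of hypergeometric type which are infinite in both
directions},
Quart. J. Math. (Oxford) \textbf{7} (1936), 105--115.

\bibitem{bress}
D.~M.~Bressoud,
\emph{A matrix inverse},
Proc. Amer. Math. Soc. \textbf{88} (1983), 446--448.

\bibitem{chan}
S.~H.~Chan,
\emph{Generalized Lambert series identities},
Proc. London Math. Soc. (3) \textbf{91} (2005), 598--622.

\bibitem{chu}
W.~Chu,
\emph{Partial-fraction expansions and well-poised bilateral series},
Acta Sci. Math. (Szeged) \textbf{64} (1998), 495--513.

\bibitem{gasrah}
G.~Gasper and M.~Rahman,
\emph{An indefinite bibasic summation formula and some quadratic, cubic
and quartic summation and transformation formulas},
Canad. J. Math. \textbf{42} (1990), 1--27.

\bibitem{gouldhsu}
H.~W.~Gould and L.~C.~Hsu,
\emph{Some new inverse series relations},
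Duke Math. J. \textbf{40} (1973), 885--891.

\bibitem{jouschl}
F.~Jouhet and M.~Schlosser,
\emph{Another proof of Bailey's ${}_6\psi_6$ summation},
Aequationes Math. \textbf{70} (2005), 43--50.

\bibitem{kratt}
C.~Krattenthaler,
\emph{A new matrix inverse},
Proc. Amer. Math. Soc. \textbf{124} (1996), 47--59.

\bibitem{ma}
X.~Ma,
\emph{The $(f,g)$-inversion formula and its applications: the
$(f,g)$-summation formula},
arXiv:math/0505042.

\bibitem{rosschl}
H.~Rosengren and M.~Schlosser,
\emph{On Warnaar's elliptic matrix inversion and Karlsson--Minton-type
elliptic hypergeometric series},
J. Comput. Appl. Math. \textbf{178} (2005), 377--391;
arXiv:math/0309358.

\bibitem{schl}
M.~Schlosser,
\emph{Inversion of bilateral basic hypergeometric series},
Electron. J. Combin. \textbf{10} (2003), \#R10; arXiv:math/0206032.

\bibitem{schlnew}
M.~J.~Schlosser,
\emph{A family of orthogonal functions on the unit circle and a new
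multilateral matrix inverse},
arXiv:2412.03559.

\bibitem{ww}
E.~T.~Whittaker and G.~N.~Watson,
\emph{A Course of Modern Analysis}, 4th ed.,
Cambridge University Press, Cambridge, 1927.

\end{thebibliography}

\end{document}
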